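\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\epsilon}
\newcommand{\cosets}{\Gamma_\infty\backslash\Gamma}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ms}[2]{\langle #1,#2\rangle}
\newcommand{\nms}[2]{\widetilde{\langle #1,#2\rangle}}
\newcommand{\Nw}{\lVert\gamma\rVert_w}

\begin{document}

\title[Modular symbols and an energy estimate]{The normal distribution of modular symbols follows from an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

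\begin{abstract}
We give a short proof of the theorem of Petridis and Risager that modular symbols are asymptotically Gaussian, for every cofinite Fuchsian group with cusps. Spectral theory and analytic continuation are replaced by two energy identities for a damped wave equation.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\HH$, where $\Gamma\subset\mathrm{SL}_2(\R)$ is discrete and cofinite and has a cusp at $\infty$ with stabilizer $\Gamma_\infty$. Further cusps and elliptic elements are allowed. It is classical that the number of cosets $\gamma\in\cosets$ whose lower row $(c,d)$ satisfies $c^2+d^2\le T$ grows like a constant times $T$. The count can be refined by recording the periods of a closed $1$-form along $\gamma$. For a holomorphic cusp form $f\ne0$ of weight $2$, and for $\alpha=\Re(f(z)dz)$, these periods are the modular symbols
\[
\ms{\gamma}{f}=-2\pi i\int_{z_0}^{\gamma z_0}f(z)\,dz,\qquad
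\ms{\gamma}{\alpha}=-2\pi i\int_{z_0}^{\gamma z_0}\alpha .
\]
They are independent of $z_0\in\HH$, additive in $\gamma$, and zero on $\Gamma_\infty$. The purpose of this paper is to give an elementary proof of the following two theorems.

\begin{introtheorem}[Petridis--Risager \cite{PR}]\label{thmA}
For $a<b$, as $T\to\infty$,
\[
\frac{\#\Bigl\{\gamma\in(\cosets)^T \Bigm| \frac{\nms{\gamma}{\alpha}}{i\sqrt{\log(c^2+d^2)}}\in[a,b]\Bigr\}}{\#(\cosets)^T}
\to\frac1{\sqrt{2\pi}}\int_a^b e^{-x^2/2}\,dx .
\]
\end{introtheorem}

We have written $(\cosets)^T$ for the cosets with $c^2+d^2\le T$. A tilde denotes multiplication by
\[
c_f=\sqrt{\frac{V}{8\pi^2\norm f^2}},\qquad
V=\int_Xd\mu,\qquad \norm f^2=\int_Xy^2\abs{f(z)}^2d\mu,
\]
where $z=x+iy$ and $d\mu=y^{-2}dx\,dy$. Theorem \ref{thmA} is a marginal of the next statement, which is the main theorem of \cite{PR}.

\begin{introtheorem}[Petridis--Risager \cite{PR}]\label{thmB}
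For every rectangle $R\subset\C$, as $T\to\infty$,
\[
\frac{\#\Bigl\{\gamma\in(\cosets)^T \Bigm| \frac{\nms{\gamma}{f}}{\sqrt{\log(c^2+d^2)}}\in R\Bigr\}}{\#(\cosets)^T}
\to\frac1{2\pi}\int_R e^{-(x^2+y^2)/2}\,dx\,dy .
\]
\end{introtheorem}

As in \cite{PR}, we prove this more generally for the ordering by $\abs{cw+d}^2$, with $w\in\HH$ arbitrary. See Theorem \ref{main}.

The subject goes back to Goldfeld \cite{Go}, who inserted modular symbols into Eisenstein series. Petridis \cite{Pe} recognized these series as derivatives at $\e=0$ of
\begin{equation}\label{eis}
\sum_{\gamma\in\cosets}\chi_\e(\gamma)\Im(\gamma z)^s,
\end{equation}
where $\chi_\e$ is a family of unitary characters. The proof in \cite{PR} continues all these derivatives meromorphically, finds their leading singularities at $s=1$, and bounds them on vertical lines. Contour integration then gives the moments. Related arguments treat the ordering by $c$ \cite{PR2} and forms of higher weight \cite{No}.

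Constantinescu \cite{Co} simplified the method by using characteristic functions in place of moments. He works in $\HH^3$ with the ordering by $\abs c$, and points out that his argument adapts to the plane. It is the simplest earlier approach known to us and the closest to ours. It still rests on the meromorphic continuation of \eqref{eis}, and on perturbation theory for the lowest eigenvalue and the corresponding residue. A second approach uses transfer operators, for continued fractions in \cite{LS,BD} and for general cofinite groups in \cite{BDL}. For $\Gamma_0(N)$, the recent preprint \cite{KL} removes the average over denominators by means of bilinear estimates for Kloosterman sums.

We also use characteristic functions, and deduce Theorem \ref{thmB} from the following limit.

\begin{introtheorem}\label{thmC}
For every $\xi\in\C$, as $T\to\infty$,
\[
\frac1{\#(\cosets)^T}\sum_{\gamma\in(\cosets)^T}
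\exp\Biggl(\frac{i\,\Re\bigl(\bar\xi\,\nms{\gamma}{f}\bigr)}{\sqrt{\log T}}\Biggr)\to e^{-\abs\xi^2/2}.
\]
\end{introtheorem}

The proof works with the sum itself and forms no Dirichlet series. After smoothing and division by $T$, the sum is the value at one point, at time $t=\log T$, of a solution of the damped wave equation
\[
P_{tt}+P_t=\Delta P .
\]
The energy of this solution is $O(1/t)$, whatever the character. So, after multiplication by a phase, $P$ is nearly constant on $X$, and it suffices to know its integral. By Green's formula the integral satisfies, up to a small error, the equation $M'=-\frac12\abs\xi^2\e^2M$, where $\e^2=1/\log T$. At time $\log T$ this gives the Gaussian.

Beyond calculus and basic measure theory, the tools are Green's formula, the Arzel\`a--Ascoli theorem and L\'evy's continuity theorem. We use no spectral theorem, spectral gap, analytic continuation or mixing. The asymptotic formula for $\#(\cosets)^T$ is not assumed either, since it comes out of the case $\xi=0$. A short supplement, Proposition \ref{moments}, shows that the moments converge too. We do not recover the results of \cite{PR} on twisted Eisenstein series, nor the error terms in the works cited above.

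Several ingredients are borrowed. The function $U=e^{t/2}P$ solves the automorphic wave equation $U_{tt}=(\Delta+\frac14)U$ of Lax and Phillips \cite{LP1}, who combined it with spectral theory to count lattice points \cite{LP2}. The $O(1/t)$ energy bound is the standard multiplier estimate for damped waves, see Matsumura \cite{Ma}. It is also known that damped waves in periodic media behave like heat flow, see \cite{OZP} for a proof by Bloch waves. Removing a character by a phase is the device of Phillips and Sarnak \cite{PS} that is used in \cite{Pe,PR}. Finally, testing against $e^{i\e u}$ with $u$ harmonic is modelled on Tartar's oscillating test functions in homogenization, and on the martingale treatment of Brownian windings (compare \cite{LJ}). What we add is the observation that these elementary devices alone prove Theorem \ref{thmB}.

\section{Finding a wave equation}

Fix $w\in\HH$ and put
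\[
\Nw=\abs{cw+d}^2=\Im w/\Im(\gamma w).
\]
Conjugating $\Gamma$ by a dilation, and transporting $w$ and $f(z)dz$ along with it, changes none of $\Nw$, $\ms\gamma f$, $V$, $\norm f$. We may therefore assume that $\Gamma_\infty$ acts as the group of integer translations. Sums over $\gamma$ run over $\cosets$. The gradient and Laplacian are hyperbolic, so that $\abs{\nabla g}^2=y^2(\abs{g_x}^2+\abs{g_y}^2)$ and $\Delta g=y^2(g_{xx}+g_{yy})$.

We begin with a crude count.

\begin{lemma}\label{packing}
Let $K\subset\HH$ be compact. There is a constant $C_K$ such that, for all $T>0$, at most $C_KT$ cosets $\gamma$ satisfy $\max_{z\in K}\Im(\gamma z)\ge1/T$.
\end{lemma}

\begin{proof}
Let $B\supset K$ be a closed hyperbolic disc of diameter $r>0$. By discreteness only a finite number $k$ of elements $\gamma\in\Gamma$ have $\gamma B\cap B\neq\emptyset$. Hence no point lies in $\gamma B$ for more than $k$ elements $\gamma$. Translating into the strip $0\le x<1$, we get for every measurable $g\ge0$ of period $1$
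\begin{equation}\label{overlap}
\sum_\gamma\int_{\gamma B}g\,d\mu\le k\int_0^\infty\!\!\int_0^1 g\,\frac{dx\,dy}{y^2}.
\end{equation}
Since $\abs{\nabla\log y}=1$, each coset to be counted has $\gamma B\subset\{y\ge e^{-r}/T\}$. Taking for $g$ the indicator function of this set gives the claim with $C_K=ke^r/\mu(B)$.
\end{proof}

Now fix $\xi\in\C$ and define the real harmonic function
\[
u(z)=\Re\Bigl(-2\pi i\,c_f\,\bar\xi\int_w^zf(\tau)\,d\tau\Bigr).
\]
It has period $1$, vanishes at $w$, and satisfies
\[
u(\gamma z)=u(z)+u(\gamma w),\qquad u(\gamma w)=\Re\bigl(\bar\xi\,\nms\gamma f\bigr).
\]
The function $\abs{\nabla u}^2=4\pi^2c_f^2\abs\xi^2y^2\abs{f}^2$ is $\Gamma$-invariant, and it is bounded because $f$ is a cusp form. By the choice of $c_f$ its mean is
\begin{equation}\label{kappa}
\kappa:=\frac1V\int_X\abs{\nabla u}^2d\mu=\frac{\abs\xi^2}2 .
\end{equation}
For $0\le\e\le1$ the formula $\chi_\e(\gamma)=e^{i\e u(\gamma w)}$ defines a unitary character of $\Gamma$ which is trivial on $\Gamma_\infty$.

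Fix also $\phi\in C_c^\infty(0,\infty)$, let $\psi(y)=\phi(\Im w/y)$, and set
\begin{align*}
P(z,t)&=e^{-t}\sum_\gamma\chi_\e(\gamma)\,\psi\bigl(e^t\Im(\gamma z)\bigr),\\
Q(z,t)&=e^{i\e u(z)}P(z,t)=e^{-t}\sum_\gamma e^{i\e u(\gamma z)}\,\psi\bigl(e^t\Im(\gamma z)\bigr).
\end{align*}
We suppress $\e$ in this notation. Implied constants may depend on $\Gamma$, $f$, $w$, $\xi$ and $\phi$, but never on $t$ or $\e$. The quantity we want to evaluate is
\begin{equation}\label{target}
Q(w,\log T)=\frac1T\sum_\gamma\chi_\e(\gamma)\,\phi\Bigl(\frac{\Nw}T\Bigr).
\end{equation}

By Lemma \ref{packing} the sums are locally finite, so $P$ and $Q$ are smooth in $(z,t)$. The function $Q$ is $\Gamma$-invariant, while $P$ and $e^{-i\e u}$ both obey the rule
\begin{equation}\label{rule}
g(\gamma z)=\overline{\chi_\e(\gamma)}\,g(z),\qquad\gamma\in\Gamma .
\end{equation}
Moreover $P(\cdot,t)$ vanishes off the $\Gamma$-orbit of the compact set where $0\le x\le1$ and $e^ty\in\operatorname{supp}\psi$. Thus for bounded $t$ it is supported in a fixed compact part of $X$, and we may differentiate under integrals over $X$.

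\begin{lemma}\label{wave}
We have $P_{tt}+P_t=\Delta P$.
\end{lemma}

\begin{proof}
As $\Delta$ commutes with $\Gamma$, it is enough to consider the single term $p=e^{-t}\psi(e^ty)$. Here $p+p_t=y\psi'(e^ty)$, and therefore
\[
p_t+p_{tt}=e^ty^2\psi''(e^ty)=\Delta p.\qedhere
\]
\end{proof}

\section{Decay for large time}

Write $(g_1,g_2)=\int_Xg_1\bar g_2\,d\mu$, and let $\norm{\cdot}_2$ be the associated norm. Suppose that $g_1,g_2$ are smooth and obey \eqref{rule}, and that one of them has compact support in $X$. Then the vector fields $\bar g_2\nabla g_1$ and $g_1\nabla\bar g_2$ are $\Gamma$-invariant and compactly supported in $X$. Their fluxes through paired sides of a fundamental polygon cancel, which gives Green's formula
\begin{equation}\label{green}
(\Delta g_1,g_2)=-(\nabla g_1,\nabla g_2)=(g_1,\Delta g_2).
\end{equation}

\begin{lemma}\label{energy}
For $t\ge0$ and $0\le\e\le1$ we have
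\[
\norm P_2=O(1),\qquad \norm{P_t}_2^2+\norm{\nabla P}_2^2=O\Bigl(\frac1{1+t}\Bigr).
\]
\end{lemma}

\begin{proof}
Consider the two energies
\[
E(t)=\norm{P_t}_2^2+\norm{\nabla P}_2^2,\qquad F(t)=\norm{P+P_t}_2^2+\norm{\nabla P}_2^2 .
\]
Taking absolute values term by term shows that $E(0)$ and $F(0)$ are bounded independently of $\e$. By \eqref{green} the derivative of $\norm{\nabla P}_2^2$ is $-2\Re(\Delta P,P_t)$. So Lemma \ref{wave} gives
\begin{align*}
E'&=2\Re(P_{tt},P_t)-2\Re(\Delta P,P_t)=-2\norm{P_t}_2^2,\\
F'&=2\Re(\Delta P,P+P_t)-2\Re(\Delta P,P_t)=-2\norm{\nabla P}_2^2 .
\end{align*}
Both energies are therefore nonincreasing, and $\norm P_2\le\sqrt E+\sqrt F=O(1)$. Adding the identities gives $(E+F)'=-2E$, whence
\[
2tE(t)\le2\int_0^tE(s)\,ds\le E(0)+F(0).
\]
Together with $E(t)\le E(0)$ this proves the second bound.
\end{proof}

We deduce that $Q$ becomes constant in $z$. In the next lemma no relation between $t$ and $\e$ is required.

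\begin{lemma}\label{flat}
As $(t,\e)\to(\infty,0)$ we have
\[
\int_X\abs{Q(z,t)-Q(w,t)}\,d\mu(z)\to0 .
\]
\end{lemma}

\begin{proof}
Since $\abs{\nabla u}$ is bounded, Lemma \ref{energy} gives
\begin{equation}\label{Qbounds}
\norm Q_2=O(1),\qquad\norm{\nabla Q}_2\le\norm{\nabla P}_2+\e\sup\abs{\nabla u}\,\norm P_2\to0 .
\end{equation}
Each term $e^{i\e u(\gamma z)}\psi(e^t\Im(\gamma z))$ is bounded by $\sup\abs\psi$, and its gradient is bounded by $\sup\abs{\nabla u}\sup\abs\psi+\sup\abs{y\psi'(y)}$. By Lemma \ref{packing} only $O_K(e^t)$ terms contribute on a compact set $K\subset\HH$. Hence $\abs Q+\abs{\nabla Q}=O_K(1)$ on $K$.

Take any sequence $(t_n,\e_n)\to(\infty,0)$, and let $Q_n$ be the corresponding functions of $z$. By the Arzel\`a--Ascoli theorem a subsequence converges locally uniformly on $\HH$. By \eqref{Qbounds} the limit has zero distributional gradient, so it is constant. Along the subsequence we therefore have $Q_n-Q_n(w)\to0$ uniformly on each compact $L\subset X$. On the complement, Cauchy--Schwarz gives
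\[
\int_{X\setminus L}\abs{Q_n-Q_n(w)}\,d\mu=O\bigl(\mu(X\setminus L)^{1/2}\bigr),
\]
since $\norm{Q_n}_2$ and $Q_n(w)$ are bounded. As $V<\infty$, this is arbitrarily small for large $L$. So every sequence has a subsequence along which the integral in the lemma tends to $0$, and the lemma follows.
\end{proof}

\section{Evaluating the character sums}

\begin{proposition}\label{smooth}
Let $\e=(\log T)^{-1/2}$. As $T\to\infty$,
\[
\frac1T\sum_\gamma\chi_\e(\gamma)\,\phi\Bigl(\frac{\Nw}T\Bigr)\to\frac{e^{-\abs\xi^2/2}}{V\,\Im w}\int_0^\infty\phi(v)\,dv .
\]
\end{proposition}

\begin{proof}
For the moment let $t\ge0$ and $\e$ be independent, and put
\[
M(t,\e)=\int_X(Q+Q_t)\,d\mu=(P+P_t,e^{-i\e u}).
\]
Since $u$ is harmonic, $\Delta e^{-i\e u}=-\e^2\abs{\nabla u}^2e^{-i\e u}$. Lemma \ref{wave} and \eqref{green} now give
\[
M_t=(\Delta P,e^{-i\e u})=(P,\Delta e^{-i\e u})=-\e^2\int_X\abs{\nabla u}^2Q\,d\mu .
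\]
We rewrite this as
\begin{equation}\label{ode}
M_t+\kappa\e^2M=\e^2\rho,
\end{equation}
where
\[
\rho(t,\e)=\int_X\bigl(\kappa-\abs{\nabla u}^2\bigr)Q\,d\mu+\kappa\int_XQ_t\,d\mu .
\]

As $\abs Q=\abs P$ and $\abs{Q_t}=\abs{P_t}$, Lemma \ref{energy} shows that $\rho$ is bounded and that $\int_XQ_t\,d\mu=O(t^{-1/2})$. The function $\kappa-\abs{\nabla u}^2$ is bounded and has mean zero by \eqref{kappa}. We may thus replace $Q$ by $Q-Q(w,t)$ in the first integral, and Lemma \ref{flat} shows that $\rho\to0$ as $(t,\e)\to(\infty,0)$.

Multiply \eqref{ode} by $e^{\kappa\e^2t}$ and integrate over $0\le t\le\e^{-2}$. By dominated convergence,
\begin{equation}\label{solved}
e^\kappa M(\e^{-2},\e)-M(0,\e)=\int_0^1e^{\kappa s}\rho(s\e^{-2},\e)\,ds\to0
\end{equation}
as $\e\to0$. It remains to identify the two terms on the left. Lemma \ref{flat} and the bound for $\int_XQ_t\,d\mu$ give
\[
M(\e^{-2},\e)=V\,Q(w,\e^{-2})+o(1).
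\]
Unfolding the sum over $\gamma$, we find
\[
M(0,\e)=\int_0^\infty\!\!\int_0^1e^{i\e u(z)}\,y\psi'(y)\,\frac{dx\,dy}{y^2}.
\]
As $\e\to0$ this tends to
\[
\int_0^\infty\psi'(y)\frac{dy}{y}=\int_0^\infty\psi(y)\frac{dy}{y^2}=\frac1{\Im w}\int_0^\infty\phi(v)\,dv .
\]
Insert these in \eqref{solved}, take $\e^{-2}=\log T$, and use \eqref{target} and \eqref{kappa}.
\end{proof}

We now remove the smoothing. Let $N(T)$ be the number of cosets with $\Nw\le T$.

\begin{corollary}\label{sharp}
Let $\e=(\log T)^{-1/2}$. As $T\to\infty$,
\[
N(T)\sim\frac T{V\,\Im w},\qquad\frac1{N(T)}\sum_{\Nw\le T}\chi_\e(\gamma)\to e^{-\abs\xi^2/2}.
\]
\end{corollary}

\begin{proof}
Put $A=1/(V\,\Im w)$ and let $0<\delta<1$. Choose $\phi_\pm\in C_c^\infty(0,\infty)$ with values in $[0,1]$ as follows. The function $\phi_-$ is supported in $(0,1)$ and has integral at least $1-\delta$. The function $\phi_+$ is supported in $(0,1+\delta)$ and equals $1$ on $[\delta,1]$. Then
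\[
\sum_\gamma\phi_-\Bigl(\frac{\Nw}T\Bigr)\le N(T)\le N(\delta T)+\sum_\gamma\phi_+\Bigl(\frac{\Nw}T\Bigr).
\]
By Lemma \ref{packing} we have $N(\delta T)\le C\delta T$, with $C$ independent of $\delta$ and $T$. So Proposition \ref{smooth} with $\xi=0$ places all limit points of $N(T)/T$ between $A(1-\delta)$ and $A(1+\delta)+C\delta$. Letting $\delta\to0$ proves the first claim.

For general $\xi$ it follows that
\begin{align*}
\Bigl|\sum_{\Nw\le T}\chi_\e(\gamma)-\sum_\gamma\chi_\e(\gamma)\phi_-\Bigl(\frac{\Nw}T\Bigr)\Bigr|
&\le N(T)-\sum_\gamma\phi_-\Bigl(\frac{\Nw}T\Bigr)\\
&\le(A\delta+o(1))T .
\end{align*}
Divide by $N(T)$, apply Proposition \ref{smooth} to $\phi_-$, and let $\delta\to0$.
\end{proof}

Since $w$ was arbitrary, this contains Theorem \ref{thmC}.

\section{The limiting distribution}

We use L\'evy's continuity theorem \cite[Section 29]{Bi}: random vectors in $\R^2$ converge in distribution to $Z$ if their characteristic functions converge pointwise to that of $Z$. Only finitely many cosets have $\Nw\le1$, and for these the quotients below may be given any value.

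\begin{theorem}\label{main}
Let $w\in\HH$, and let $R\subset\C$ be a Borel set whose boundary has measure zero. As $T\to\infty$,
\[
\frac{\#\Bigl\{\gamma\Bigm|\Nw\le T,\ \frac{\nms\gamma f}{\sqrt{\log\Nw}}\in R\Bigr\}}{N(T)}\to\frac1{2\pi}\int_Re^{-(x^2+y^2)/2}\,dx\,dy .
\]
\end{theorem}

\begin{proof}
Choose $\gamma$ uniformly among the cosets with $\Nw\le T$, and let
\[
Y_T=\nms\gamma f/\sqrt{\log T}\in\C=\R^2 .
\]
For $\e=(\log T)^{-1/2}$ we have $\chi_\e(\gamma)=\exp(i\Re(\bar\xi Y_T))$. Corollary \ref{sharp} therefore says that the characteristic function of $Y_T$ tends to $e^{-\abs\xi^2/2}$. Hence $Y_T$ converges in distribution to the standard Gaussian on $\R^2$.

By the same corollary, the probability that $\Nw\le T/\log T$ tends to $0$. Thus $\log\Nw/\log T\to1$ in probability, and replacing $\log T$ by $\log\Nw$ in $Y_T$ does not change the limit law.
\end{proof}

\begin{corollary}\label{mainreal}
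For $a<b$, as $T\to\infty$,
\[
\frac{\#\Bigl\{\gamma\Bigm|\Nw\le T,\ \frac{\nms\gamma\alpha}{i\sqrt{\log\Nw}}\in[a,b]\Bigr\}}{N(T)}\to\frac1{\sqrt{2\pi}}\int_a^be^{-x^2/2}\,dx .
\]
\end{corollary}

\begin{proof}
We have $\ms\gamma\alpha/i=\Im\ms\gamma f$. Take $R=\R\times[a,b]$ in Theorem \ref{main}.
\end{proof}

As $\norm\gamma_i=c^2+d^2$, Theorems \ref{thmA} and \ref{thmB} are now proved.

The proof in \cite{PR} also gives the limits of the moments. We did not need them, but they can be recovered from the limit law.

\begin{proposition}\label{moments}
All mixed moments of $\Re Y_T$ and $\Im Y_T$ converge to those of the standard Gaussian on $\R^2$. In particular, for every integer $m\ge0$,
\[
\sum_{\Nw\le T}\abs{\ms\gamma f}^{2m}\sim\frac{(16\pi^2)^m\,m!\,\norm f^{2m}}{V^{m+1}\,\Im w}\,T\log^mT .
\]
\end{proposition}

\begin{proof}
Let $T$ be large and put
\[
\e=(\log T)^{-1/2},\qquad\lambda=\e^2\sup\abs{\nabla u}^2,\qquad\Phi(y)=\int_0^1e^{\e u(x+iy)}dx .
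\]
Integrating $\Delta e^{\e u}=\e^2\abs{\nabla u}^2e^{\e u}$ over $x$ gives $0\le y^2\Phi''\le\lambda\Phi$. Since $u$ is bounded for $y\ge1$, the convex function $\Phi$ is nonincreasing. Hence $G=\Phi-y\Phi'$ satisfies $G\ge\Phi$ and $yG'=-y^2\Phi''\ge-\lambda G$. It follows that $\Phi(y)\le G(1)y^{-\lambda}$ for $y\le1$, and here $G(1)=O(1)$.

Let $B$ be a disc of diameter $1$ about $w$, and let $y_T=\Im w/(eT)$. As $\lambda=O(1/\log T)$, we have $\Phi(y)=O(1)$ for all $y\ge y_T$. If $\Nw\le T$, then $\gamma B\subset\{y\ge y_T\}$ and $u=u(\gamma w)+O(1)$ on $\gamma B$. So \eqref{overlap} gives
\[
\sum_{\Nw\le T}e^{\e u(\gamma w)}\ll\int_{y_T}^\infty\Phi(y)\frac{dy}{y^2}\ll T .
\]
Taking $\xi=\pm1,\pm i$ shows that $\exp\abs{\Re Y_T}$ and $\exp\abs{\Im Y_T}$ have bounded expectations. Every polynomial in $\Re Y_T$ and $\Im Y_T$ is therefore uniformly integrable, and its expectation converges to the Gaussian one. The last formula follows from Corollary \ref{sharp}, because the Gaussian mean of $(x^2+y^2)^m$ is $2^mm!$.
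\end{proof}

\end{document}
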